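\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\hol}{\mathfrak{hol}}

\title{Holonomy of Lorentzian Weyl connections\\ on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which holonomy algebras of Lorentzian Weyl connections occur on compact manifolds. Every holonomy algebra of a non-closed Weyl connection occurs. Among the holonomy algebras of closed connections, exactly two families are excluded. The algebras that couple dilations to rotations of the screen are realized on the product of a sphere and a three-dimensional solvmanifold.

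\medskip\noindent
\textbf{MSC 2020:} 53C29; 53C18; 53C50.

\noindent
\textbf{Keywords:} Weyl connection; Lorentzian signature; holonomy algebra; compact manifold.
\end{abstract}

\section{Introduction}

A list of holonomy algebras is a local result, and it leaves open which entries occur on compact manifolds. For Riemannian metrics all of them do, by theorems of Yau, Beauville and Joyce \cite{Besse,Joyce}. The local list is also known for Lorentzian metrics \cite{BBI,Leistner,Gal06}. Reducible holonomy of Weyl connections was studied in positive signature in \cite{BM}. Dikarev \cite{Dik} classified the holonomy algebras of non-closed Weyl connections in Lorentzian signature and realized them on non-compact manifolds. His list was applied to parallel spinors and to recurrent curvature in \cite{DG,DGS}.

The Lorentzian lists contain \emph{coupled} algebras, in which rotations of the screen are tied to dilations or to null rotations. For metrics these are the types 3 and 4. The uncoupled metric types have compact examples on products and circle bundles \cite{BLL,Larz}. Schliebner \cite{Sch} describes the global theory of the coupled types as widely open, and constructs complete metrics of type 4. We know of no compact coupled example in the literature.

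In this paper we find all holonomy algebras of Lorentzian Weyl connections on compact manifolds. \emph{Every algebra of Dikarev's list occurs, and so does every algebra of type 3.} The algebras that do not occur are those with a factor of type 4, and those with both a factor of type 3 and a non-flat Riemannian factor.

The coupled examples start from the polynomial metrics of Galaev \cite{Gal06}, in the Weyl version of \cite{Dik}. We choose the data so that the three-dimensional group Sol acts by homotheties, and we divide by a lattice. This combines two known devices: Hopf quotients of polynomial metrics, used by Frances \cite{Frances} in index at least two, and hyperbolic toral automorphisms, used by Matveev and Nikolayevsky \cite{MN} for Riemannian Weyl connections. The difficulty in the non-existence proofs is that a Weyl connection need not preserve a volume. For type 3 we recover one from a theorem of Kourganoff \cite{Kour}, and then study flat null strips, which were used for other purposes in \cite{MZ}. For type 4 we integrate densities built from the curvature.

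Section~\ref{prelim} recalls the local classification, and Section~\ref{main} states the results. Section~\ref{aux} contains curvature identities and two analytic lemmas. The two non-existence theorems are proved in Sections~\ref{type3} and~\ref{type4}. The examples are constructed in Section~\ref{real}.

\section{Preliminaries}\label{prelim}

Manifolds are smooth, connected and without boundary. We write $(\cdot,\cdot)$ for the metric and put $(X\wedge Y)Z=(X,Z)Y-(Y,Z)X$. A \emph{Weyl connection} is a torsion-free connection that preserves a conformal class. For a metric $g$ in the class it has the form
$$\nabla=\nabla^g+K_\omega,\qquad K_\omega(X)=\omega(X)\id+\omega^\sharp\wedge X,$$
with a 1-form $\omega$. It is \emph{closed} or \emph{exact} if $\omega$ is. It is closed if and only if its holonomy algebra $\hol$ lies in $\so(1,n+1)$. In that case it is locally the Levi-Civita connection of a metric, which is unique in the class up to a constant factor.

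In a Witt basis $p,e_1,\dots,e_n,q$, the stabilizer of $\R p$ in $\co(1,n+1)$ consists of the matrices
$$(\kappa,\nu,A,X)=\begin{pmatrix}\kappa&X^t&0\\0&\nu\id+A&-X\\0&0&2\nu-\kappa\end{pmatrix},\qquad \kappa,\nu\in\R,\quad A\in\so(n),\quad X\in\R^n.$$
We call $(\kappa,\nu,A)$ the \emph{graded part}, and the elements $(0,0,0,X)$ \emph{translations}.

Let $\h\subset\so(n)$ be a Riemannian holonomy algebra, $\z\subset\R^2$ a subspace, and $\chi=(\chi_1,\chi_2):\h\to\R^2$ a linear map vanishing on $[\h,\h]$. Put
$$\g(\z,\chi,\h)=\{(z+\chi(A),A,X)\mid z\in\z,\ A\in\h,\ X\in\R^n\}.$$
This algebra has \emph{type 1} if $\z=\R(1,0)$ and $\chi=0$, \emph{type 2} if $\z=0$ and $\chi=0$, and \emph{type 3} if $\z=0$, $\chi_1\ne0$ and $\chi_2=0$. An algebra of \emph{type 4} is
$$\{(0,0,A,X+\psi(A))\mid A\in\h,\ X\in\R^m\},$$
where $m<n$, $\h\subset\so(m)$ is a Riemannian holonomy algebra, and $\psi:\h\to\R^{n-m}$ is a surjective linear map vanishing on $[\h,\h]$.

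\begin{theorem}[\cite{Wu,DO,BBI,Leistner,Gal06}]\label{metric}
The holonomy algebras of Lorentzian metrics are the sums $\g_0\oplus\h'$ acting on $V_0\oplus V'$. Here $\h'\subset\so(V')$ is a Riemannian holonomy algebra, $V_0$ is a Minkowski space, and $\g_0$ is $\so(V_0)$ or has type 1, 2, 3 or 4.
\end{theorem}

\begin{theorem}[\cite{Dik}]\label{weyl}
The holonomy algebras of non-closed Lorentzian Weyl connections are the following:
\begin{itemize}
\item[(a)] $\co(1,n+1)$;
\item[(b)] $\R\id\oplus\so(V_0)\oplus\so(V')$, for a non-trivial orthogonal decomposition $V_0\oplus V'$;
\item[(c)] $\g(\z,0,\h)\oplus\so(V')$ on $V_0\oplus V'$, where $V'\ne0$, $\z=\R(0,1)$ or $\z=\R^2$, and $(\kappa,\nu,A,X)$ acts on $V'$ as $\nu\id$;
\item[(d)] the algebras $\g(\z,\chi,\h)$ that are not contained in $\so(1,n+1)$.
\end{itemize}
\end{theorem}

Item (d) collects the six weakly irreducible families of \cite{Dik}.

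We use three facts about a Riemannian holonomy algebra $\h\subset\so(n)$.
\begin{itemize}
\item It is a direct sum of ideals acting irreducibly on mutually orthogonal subspaces. If such an ideal has a non-zero center, then the center is spanned by a complex structure, and the ideal is the isotropy algebra of a Hermitian symmetric space \cite{Besse}.
\item It is the holonomy algebra of a compact real-analytic Riemannian $n$-manifold, namely a product of a flat torus, symmetric spaces and Ricci-flat manifolds \cite{Besse,Joyce}.
\item Let $\mathcal P(\h)$ be the space of linear maps $P:\R^n\to\h$ for which the cyclic sum of $(P(X)Y,Z)$ vanishes. Then the image of some $P\in\mathcal P(\h)$ generates $\h$ \cite{Gal15}.
\end{itemize}

\section{Main results}\label{main}

\begin{theorem}\label{classification}
Let $\g\subset\co(1,n+1)$ be the holonomy algebra of a Lorentzian Weyl connection. Then $\g$ is the holonomy algebra of a Weyl connection on a compact manifold if and only if it is not of one of the following forms:
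\begin{itemize}
\item $\g_0\oplus\h'$ with $\g_0$ of type 3 and $\h'\ne0$;
\item $\g_0\oplus\h'$ with $\g_0$ of type 4.
\end{itemize}
In particular, every holonomy algebra of a non-closed Lorentzian Weyl connection occurs on a compact manifold.
\end{theorem}

This is the combination of the next three statements.

\begin{theorem}\label{no3}
No Weyl connection on a compact manifold has holonomy algebra $\g_0\oplus\h'$ with $\g_0$ of type 3 and $\h'\ne0$.
\end{theorem}

\begin{theorem}\label{no4}
No Weyl connection on a compact manifold has holonomy algebra $\g_0\oplus\h'$ with $\g_0$ of type 4.
\end{theorem}

Let $T^3_\lambda$ denote the mapping torus of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $T^2$, whose larger eigenvalue is $\lambda=(3+\sqrt5)/2$.

\begin{theorem}\label{yes}
Every other algebra of Theorems~\ref{metric} and~\ref{weyl} is the holonomy algebra of a real-analytic Weyl connection on a compact manifold. All algebras $\g(\z,\chi,\h)$ with $\chi\ne0$ occur on the single manifold $S^{n-1}\times T^3_\lambda$.
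\end{theorem}

For example, let $c\ne0$ and let $C$ be large. The Levi-Civita connection of
$$2\,du\,dv+2x^2\,dt\,du+dx^2+dt^2+(2cvx+Cx^4)\,du^2$$
has holonomy of type 3. Restricted to $(v,x)\neq(0,0)$, it descends to $S^1\times T^3_\lambda$.

\section{Auxiliary results}\label{aux}

Let $g$ be a Lorentzian metric with a parallel null line bundle $L$. The \emph{screen} $S=L^\perp/L$ has an induced metric connection $D$ with curvature $R^S$. Define the 2-form $F$ by $R(A,B)p=F(A,B)p$ for $p\in L$. Pair symmetry gives
\begin{equation}\label{Rp}
(R(p,A)B,C)=(p,A)F(B,C).
\end{equation}
Hence $R(p,X)=0$ for $X\in L^\perp$. By the first Bianchi identity $F$ vanishes on $L^\perp\times L^\perp$, and so $R^S(p,\cdot)=0$. Differentiating \eqref{Rp} and using the second Bianchi identity, we get
\begin{equation}\label{dRp}
((\nabla_pR)(X,A)B,C)=(p,A)(\nabla_XF)(B,C),\qquad X\in L^\perp.
\end{equation}

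Choose null vector fields $p_0\in L$ and $q_0$ with $(p_0,q_0)=1$, and identify $S$ with $\{p_0,q_0\}^\perp$. There are a 1-form $\theta$ and an $S$-valued 1-form $s$ such that
\begin{equation}\label{frame}
\nabla p_0=\theta\otimes p_0,\qquad \nabla q_0=-\theta\otimes q_0+s,\qquad \nabla_AW=D_AW-(s(A),W)p_0
\end{equation}
for sections $W$ of $S$. Put $\sigma=s(p_0)$, and let $\Div_SW$ be the trace of $DW$ on $S$. Then
\begin{equation}\label{div}
\Div W=\Div_SW-(\sigma,W).
\end{equation}

\begin{lemma}\label{stokes}
Let $W$ be a bounded Borel vector density on a compact manifold, tangent to a foliation, and let $k$ be a Borel density bounded from below. If $\Div W\ge k$ in the sense of distributions on almost every plaque, then $\int k\le0$. In particular, $\int\Div W=0$ if $W$ is $C^1$ along the leaves and $\Div W$ is bounded.
\end{lemma}

\begin{proof}
Let $\zeta_i$ be a partition of unity subordinate to a finite foliated atlas. Fubini's theorem gives $\int\zeta_ik\le-\int W(\zeta_i)$. Sum over $i$.
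\end{proof}

\begin{lemma}\label{ucp}
Let $N$ be a real-analytic Riemannian manifold and $\mathcal U$ a finite-dimensional space of smooth functions on $N$. Let $\mathcal U_x\subset\mathcal U$ consist of the functions whose differential vanishes to infinite order at $x$. Let $O$ be a component of the open set where $\dim\mathcal U_x$ is minimal. Then $\mathcal U_x$ is constant on $O$. If there is a parallel vector field $\xi$ on $N$ with $\Delta\phi=\xi\phi$ on $O$ for all $\phi\in\mathcal U$, then $O$ is dense in $N$.
\end{lemma}

\begin{proof}
On $O$ the annihilators of the $\mathcal U_x$ form a subbundle of $O\times\mathcal U^*$ that is closed under differentiation. So $\mathcal U_x=\mathcal U_O$ is constant there.

Let $\mathcal L=\Delta-D_\xi$. The equation $\mathcal L\phi=0$ holds on the interior of $\overline O$, so the functions $\phi\in\mathcal U$ are analytic there. Hence this interior equals $O$. Suppose that $O$ is not dense. Then $\partial O\ne\emptyset$, every point of $\partial O$ is a limit of points outside $\overline O$, and $\mathcal U_z\supsetneq\mathcal U_O$ for $z\in\partial O$.

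Choose $z\in\partial O$ with $\dim\mathcal U_z$ minimal. Take $\phi\in\mathcal U_z\setminus\mathcal U_O$ and a basis $\phi_1,\dots,\phi_r$ of a complement of $\mathcal U_z$. For large $k$ the jets $j_a=(D\phi_a,\dots,D^k\phi_a)$ are independent at all points of a ball $B$ around $z$. On $B$ write the jet of $\phi$ as
$$j=\sum w_aj_a+\Theta,\qquad \Theta\perp j_1,\dots,j_r.$$
For $z'\in\partial O\cap B$, the choice of $z$ shows that $\mathcal U_{z'}$ is also complementary to the span of the $\phi_a$. Therefore $\Xi=(dw,\Theta,D\Theta)$ vanishes to infinite order on $\partial O\cap B$.

By the Ricci identities, on $O$ all these jets satisfy one linear system $\mathcal Lj=\mathbf Aj$, where the endomorphism $\mathbf A$ is built from the curvature. Thus
$$\sum(\mathcal Lw_a)j_a+2\sum D_{\grad w_a}j_a+(\mathcal L-\mathbf A)\Theta=0\qquad\text{on }O\cap B.$$
Since $(\Theta,j_b)=0$, we have $(\mathcal L\Theta,j_b)=-2(D\Theta,Dj_b)-(\Theta,\mathcal Lj_b)$. Pairing the equation with the $j_b$ therefore expresses $\Delta w_a$, and then $\Delta\Theta$, linearly in $\Xi$, with coefficients smooth on $B$. Differentiating once and shrinking $B$, we obtain $|\Delta\Xi|\le C(|\Xi|+|D\Xi|)$ on $O\cap B$.

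Extend $\Xi|_{O\cap B}$ by zero to $B$. The extension is smooth, satisfies the same inequality, and vanishes on an open set. By Aronszajn's unique continuation theorem \cite{Ar} it is zero. Hence $\phi-\sum w_a\phi_a\in\mathcal U_O\subset\mathcal U_z$ for some constants $w_a$. This forces $w_a=0$ and $\phi\in\mathcal U_O$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{no3}}\label{type3}

Suppose that such a connection exists on a compact manifold $M$. The line $\R p$ is the only $\hol$-invariant null line. The subspace $\h'V'$ is the largest invariant positive definite subspace without fixed vectors. So the full holonomy group preserves both. We obtain a parallel null line bundle $L$, which we make trivial by passing to a double cover. We also obtain a parallel Lorentzian distribution $\mathcal V\supset L$, corresponding to $(\h'V')^\perp$.

The foliation $\mathcal V$ has a transverse similarity structure, that is, a transverse Riemannian metric defined up to locally constant factors. This structure is not flat, because $\h'\ne0$. Kourganoff \cite{Kour} proved that a foliation of a compact manifold with a non-flat transverse similarity structure is transversally Riemannian. The resulting invariant transverse volume singles out a metric $g$ in the conformal class that is parallel along $\mathcal V$.

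We now apply Section~\ref{aux} to the leaves of $\mathcal V$, with fields $p_0,q_0$ defined on all of $M$. In particular $L^\perp$ and $S$ are taken inside $\mathcal V$. For vector fields tangent to $\mathcal V$, the leafwise divergence equals the divergence for the volume of $g$.

For type 3 we have $F=\chi_1(R^S)$. Therefore $F(L,\cdot)=0$. By the Ambrose--Singer theorem and the local product structure, $F$ does not vanish identically on $\mathcal V$. We derive a contradiction from these two facts.

Consider a geodesic with velocity $p=\mu p_0$, $\mu>0$, and put $q=q_0/\mu$. Define a section $\Sigma$ of $S$ along it by $D_p\Sigma=\sigma$ and $\Sigma(0)=0$. If $X$ is a $D$-parallel section of $S$, then \eqref{frame} shows that
\begin{equation}\label{transport}
\tilde X=X+(\Sigma,X)p,\qquad \tilde q=q-\Sigma-\tfrac12|\Sigma|^2p
\end{equation}
are parallel.

\begin{lemma}\label{strip}
For all $r_0,a>0$ there is a constant $C$ with the following property. If $\mu(0)\ge a$ and $\mu(t_0)\ge a$, then $r_0|\Sigma(t_0)|\le t_0+C$.
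\end{lemma}

\begin{proof}
Let $e$ be a $D$-parallel unit section along the geodesic with $(\Sigma,e)=|\Sigma|$ at $t_0$. From each point of the geodesic issue the curve $r\mapsto\Psi(r,t)$ whose velocity $e(r,t)\in S$ is $D$-parallel and starts at $e(t)$. These curves exist for all $r$, by compactness.

Put $J=\partial_t\Psi$, and let $\bar J$ be its class modulo $L$. As $R^S(L,\cdot)=0$, we have the linear system
$$\nabla_r\bar J=D_te,\qquad D_rD_te=R^S(e,\bar J)e.$$
The initial data are zero, so $J\in L$ and $D_te=0$. The map $\Psi$ is tangent to $L^\perp$, where $F$ vanishes. Hence $p=\mu p_0$ extends to a parallel field along $\Psi$, and we write $J=jp$.

We have $\nabla e=\varpi\otimes p$ for a 1-form $\varpi$, which is closed because $R(e,J)=0$. By \eqref{frame},
$$\varpi(\partial_t)=\partial_rj=-j\,(\sigma,e),\qquad \varpi(\partial_r)=-(s(e),e)/\mu.$$
In particular $j>0$. The positive function $T(r)=\int_0^{t_0}j\,dt$ satisfies
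$$T(0)=t_0,\qquad T'(0)=-|\Sigma(t_0)|,\qquad T''(r)=\varpi(\partial_r)\big|_{t=0}^{t=t_0}.$$
Since $\partial_r\log\mu=-\theta(e)$ is bounded, $|T''|$ is bounded on $[0,r_0]$ in terms of $r_0$ and $a$. Now use $T(r_0)>0$.
\end{proof}

\textbf{Step 1: recurrence.} Since $F$ is closed and $F(L,\cdot)=0$, the Lie derivative of $F$ along $p_0$ vanishes. As $\nabla p_0\in L$, it follows that $F$ is parallel along $L$. On $U=\{F\ne0\}$ write
$$F=\beta^\flat\wedge\eta,\qquad \eta=p^\flat,\qquad p=\mu p_0,\quad\mu>0,\qquad \beta\in S,\quad|\beta|=1.$$
Then $\mu$ is bounded, and $p$ and $\beta$ are parallel along $L$. So the flow of $p$ on $U$ is complete and preserves the volume. By Poincar\'e recurrence, almost every $x\in U$ has times $t_i\to\infty$ at which its orbit converges to $x$. Lemma~\ref{strip} gives $\Sigma(t_i)=o(t_i)$.

Let $W$ be a bounded section of $S$ over $U$ that is parallel along $L$. The integral of $(\sigma,W)$ over an orbit segment $[0,t]$ equals $(\Sigma,W)(t)$. Birkhoff's theorem therefore gives
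\begin{equation}\label{mean}
\int_U(\sigma,W)=0.
\end{equation}

\textbf{Step 2: $F$ is parallel along $L^\perp$ on $U$.} Put $\Rm(A,B,C,C')=(R(A,B)C,C')$. Along a recurrent orbit take $D$-parallel sections $X,Y,Z$ of $S$. By \eqref{dRp}, the function $\Rm(\tilde X,\tilde q,\tilde Y,\tilde Z)$ is constant, and
$$\frac{d}{dt}\Rm(\tilde X,\tilde q,\tilde Y,\tilde q)=(\nabla_{\tilde X}F)(\tilde Y,\tilde q).$$
The right-hand side is constant, because $\nabla_pF=0$ and $R(p,\tilde X)=0$.

Now insert \eqref{transport}, and use \eqref{Rp} and $F(p,q)=0$. At the times $t_i$ the first function equals $-\Rm(X,\Sigma,Y,Z)+O(1)$. So $\Rm(X,\Sigma,Y,Z)=O(1)$ for every $Z$. Consequently
$$\Rm(\tilde X,\tilde q,\tilde Y,\tilde q)=\Rm(X,\Sigma,Y,\Sigma)+O(1+|\Sigma|)=O(1+|\Sigma|)=o(t_i).$$
Thus $(\nabla_XF)(Y,q)=0$ at almost every point of $U$, hence on $U$. These components determine $\nabla_XF$.

\textbf{Step 3: the contradiction.} By Step 2, $U$ is a union of leaves of $L^\perp$, and $p$ and $\beta\in S$ are parallel along them. So $\nabla p=b\,\eta\otimes p$ for a function $b$ on $U$. Then $d\eta=0$ and $F=db\wedge\eta$ on the leaves of $\mathcal V$. This gives $p(b)=0$ and $\beta(b)=1$.

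The vector field $\beta$ is bounded and complete on $U$, and $\Div\beta=-(\sigma,\beta)$ by \eqref{div}. Differentiating the change of variables formula for its flow, and using \eqref{mean}, we get
$$\int_U\frac1{1+b^2}=\int_U\beta(\arctan b)=\int_U(\sigma,\beta)\arctan b=0.$$
So $U$ is empty, a contradiction.\hfill\qedsymbol

\begin{remark*}
The hypothesis $\h'\neq0$ served only to produce the metric $g$. So the connections of type 3 in Theorem~\ref{yes} are necessarily non-exact.
\end{remark*}

\section{Proof of Theorem~\ref{no4}}\label{type4}

Suppose that such a connection exists on a compact manifold $M$ of dimension $n+2$. Here the screen $\R^n$ includes $V'$, and $n\ge3$. We keep the notation $\h$, $\psi$, $\R^m$ for the data of $\g_0$.

\textbf{Step 1: weights.} The full holonomy group normalizes $\hol$. So it preserves the only invariant null line $\R p$, and the space $\R^m$ of translations in $\hol$. Pass to a finite cover on which it also preserves the orientation of $\R p$, each non-trivial irreducible summand $S_i$ of the screen, and each central complex structure $J_i$ of $\h$.

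Let an element of the group act on $\R p$ by $a>0$ and on the screen by $bB$, with $b>0$ and $B$ orthogonal. Conjugating $(0,0,J_i,\psi(J_i))$ by it, we get $(a/b)B\psi(J_i)=\psi(J_i)$. Fix $\alpha$ with $\psi(J_\alpha)\ne0$, and put $J=J_\alpha$ and $Y=\psi(J)/|\psi(J)|$. Then $a=b$ and $BY=Y$.

Let $\Lambda$ be the flat oriented line bundle with $\Lambda^{n+2}=|\det TM|$. The bundle $TM\otimes\Lambda^{-1}$ has a parallel metric. A tensor of this bundle with coefficients in $\Lambda^{-w}$ is said to have \emph{weight} $w$. Covariant differentiation raises the weight by one, and the curvature has weight $2$. Functions of weight $n+2$ are densities, and vector fields of weight $n+1$ are vector densities. Boundedness refers to a fixed trivialization of $\Lambda$. Local computations are those for a Levi-Civita connection.

We have shown that $p$, $\eta=p^\flat$ and $Y\in S$ are global, parallel and of weight $0$. In particular $R(p,\cdot)=0$ and $\nabla_pR=0$. We take $p_0=p$ and a field $q_0=q$ of weight $0$ in \eqref{frame}. Let $\mathcal F$ and $\mathcal K$ be the preimages in $L^\perp$ of $S_\alpha$ and $\R Y$. Both distributions are parallel.

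\textbf{Step 2: the curvature.} The 2-forms $\rho_i=\tr(J_iR^S|_{S_i})$ are closed. By the form of $\g_0$,
$$R(A,B)Y=G(A,B)p,\qquad G=\sum c_i\rho_i,\qquad c:=c_\alpha\ne0.$$
As in Section~\ref{aux}, it follows that $R(Y,X)=0$ for $X\in L^\perp$, that $G$ vanishes on $L^\perp\times L^\perp$, and that
\begin{equation}\label{dRY}
((\nabla_YR)(X,A)B,C)=\eta(A)(\nabla_XG)(B,C),\qquad X\in L^\perp.
\end{equation}

For any $A$, the map $P=R^S(\cdot,A)$ satisfies the cyclic identity on $L^\perp$. So $P(X)$ vanishes on $S_i$ when $X\perp S_i$. Hence $G(X,\cdot)=c\rho_\alpha(X,\cdot)$ for $X\in\mathcal F$, and
$$\rho_\alpha=\beta^\flat\wedge\eta$$
for a section $\beta$ of $S_\alpha$ of weight $2$. The set $U=\{\beta\ne0\}$ is non-empty, by the Ambrose--Singer theorem. Since $d\rho_\alpha=0$,
\begin{equation}\label{sym}
(D_X\beta,X')=(D_{X'}\beta,X),\qquad X,X'\in L^\perp.
\end{equation}
In particular $D_X\beta=0$ for $X\per S_\alpha$.

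Let $e_i$ be an orthonormal frame of $S_\alpha$. The cyclic identity for the triples $e_i,X,Je_i$ gives
\begin{equation}\label{kahler}
\sum(P(e_i)X,Je_i)=-\tfrac12\tr(JP(X))=-\tfrac12\rho_\alpha(X,A),\qquad X\in S_\alpha.
\end{equation}
Define the partial Ricci tensor $Q(A,B)=\sum(R(e_i,A)B,e_i)$, and put $\delta=\sum(D_{e_i}\beta,e_i)$. Applying \eqref{kahler} to $JX$, and taking a trace in \eqref{dRY}, we obtain
\begin{equation}\label{Q}
Q(A,X)=\tfrac12(J\beta,X)\,\eta(A),\qquad \nabla_KQ=-c\,(K,Y)\,\delta\,\eta\otimes\eta
\end{equation}
for $X\in L^\perp$ and $K\in\mathcal K$.

Let $N$ be the quotient by $L$ of a simply connected plaque of $\mathcal F$. It is a Riemannian manifold with Levi-Civita connection $D$. By \eqref{Q} it is Ricci-flat, hence real-analytic \cite{Besse}. Every local parallel vector field therefore extends to $N$ \cite{Nomizu}. From now on $D^j$, $\grad$ and $\Delta$ refer to $N$. Since $\beta$ is closed on $N$ with divergence $\delta$, the Bochner formula reads
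\begin{equation}\label{bochner}
\Delta\beta=\grad\delta.
\end{equation}

We have $R(\mathcal K,L^\perp)=0$, so derivatives along $\mathcal K$ commute with derivatives along $\mathcal F$. Thus $D^j\beta$ and $D^j\delta$ are parallel along $\mathcal K$. So is the function $\ell=|\beta|^{-1/2}$ on $U$, which has weight $-1$.

\textbf{Step 3: two integral formulas.}

\begin{lemma}\label{laplace}
Let $S'$ be $S_\alpha$ or $\R Y$, and let $\grad'$ and $\Delta'$ be the gradient and the Laplacian along $S'$. Let $f$ be a Borel function of weight $n$ that is constant along $L$ and smooth along $L\oplus S'$. If $f$ and $\grad'f$ are bounded and $\Delta'f$ is bounded from below, then $\int\Delta'f\le0$.
\end{lemma}

\begin{proof}
For $X\in S$ we have $[p,X]=D_pX-(\sigma,X)p$. So the equation $R(p,X)q=0$ reads
$$(D_ps)(X)=D_X\sigma-(\sigma,X)\sigma.$$
Let $\sigma'$ be the $S'$-component of $\sigma$, and $\tr's$ the trace of $s$ on $S'$. Taking this trace and using \eqref{div}, we get
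$$\Delta'f=\Div\big(\grad'f+f\sigma'-f(\tr's)\,p\big).$$
Apply Lemma~\ref{stokes}.
\end{proof}

Let $\mathcal B_x\subset S_\alpha$ be the span of the values at $x$ of all $D^j\beta$ with $j\ge1$.

\begin{lemma}\label{coboundary}
Let $W$ be a bounded Borel section of $S_\alpha$ of weight $n+1$ that is parallel along $L$ and vanishes outside $U$. If $W(x)\in\mathcal B_x$ for all $x$, then $\int(\sigma,W)=0$.
\end{lemma}

\begin{proof}
For $X_1,\dots,X_j,X\in S_\alpha$ put
$$\vartheta_j(X_1,\dots,X_j,X)=\big((\nabla^{j+1}\beta)(X_1,\dots,X_j,q),X\big).$$
The tensor $\nabla^{j+1}\beta$ is parallel along $L$ and vanishes when an argument lies in $L$. Since $\nabla_pq=\sigma$, equation \eqref{sym} gives $D_p\vartheta_j=(D^{j+1}\beta,\sigma)$.

At each point write $W=\sum_{j\le k}D^{j+1}\beta(T_j)$. Take $k$ minimal, and then the tensors $T_j$ of least norm, using powers of $\ell$ to equalize the weights. The $T_j$ are Borel and parallel along $L$. Hence $(\sigma,W)=p(h)$ on $U$, where $h=\sum\vartheta_j(T_j)$ has weight $n+1$.

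The functions $h_i=i\,\ell^{-n-1}\arctan(\ell^{n+1}h/i)$, extended by zero, are bounded. So $\int p(h_i)=0$ by Lemma~\ref{stokes}. Finally $p(h_i)\to(\sigma,W)$ boundedly as $i\to\infty$.
\end{proof}

\textbf{Step 4: an elliptic equation for $\beta$.} Call a point \emph{solvable} if at this point there is a vector $\xi\in S_\alpha$ of weight $1$ with
\begin{equation}\label{system}
D^j\delta=(D^j\beta,\xi)\qquad\text{for all }j\ge1.
\end{equation}

\begin{lemma}\label{solvable}
Almost every point of $U$ is solvable.
\end{lemma}

\begin{proof}
A decreasing sequence of non-empty affine subspaces stabilizes. So it suffices to treat the equations with $j\le k$, for a fixed $k$. Put $\tau_j=(\nabla^jQ)(\,\cdots;q,q)$, the derivatives being taken along $S_\alpha$. By \eqref{Q}, for $K\in\mathcal K$,
\begin{equation}\label{tau}
D_K\tau_j=-c\,(K,Y)\,D^j\delta+(JD^j\beta,s(K)).
\end{equation}
On $U$ form the weightless objects
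$$\mathbf t=(\ell^{j+2}\tau_j)_{1\le j\le k},\qquad \mathbf d=(\ell^{j+3}D^j\delta)_{1\le j\le k},\qquad \mathbf I=\{(\ell^{j+2}(D^j\beta,w))_{1\le j\le k}\mid w\in S_\alpha\}.$$
Let $\mathbf d^\perp$ be the component of $\mathbf d$ orthogonal to the subspace $\mathbf I$. It is parallel along $\mathcal K$. We must show that $Z=\{\mathbf d^\perp\ne0\}$ has measure zero.

On $Z$ put $y=-(\mathbf t,\mathbf d^\perp)/(c|\mathbf d^\perp|^2)$. The last term of \eqref{tau} contributes an element of $\mathbf I$, so $p(y)=0$ and $Y(y)=\ell^{-1}$. For $\zeta\in C_c^\infty(\R)$, apply Lemma~\ref{laplace} with $S'=\R Y$ to $f=\pm1_Z\,\ell^{-n}\zeta(y)$. This gives
$$\int_Z\zeta''(y)\,|\beta|^{(n+2)/2}=0.$$
So the image of the finite measure $1_Z|\beta|^{(n+2)/2}$ under $y$ has an affine density on $\R$. It must therefore vanish.
\end{proof}

Let $\xi(x)$ be the shortest solution of \eqref{system} at $x$, or $0$ if there is none. The section $\xi$ is Borel and parallel along $L$, and $\xi(x)\in\mathcal B_x$.

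\begin{lemma}\label{drift}
For almost every plaque, $\xi$ is a parallel vector field on $N$, and $\Delta\beta=D_\xi\beta$.
\end{lemma}

\begin{proof}
Interior points of $\{\beta=0\}\subset N$ are solvable. So by Lemma~\ref{solvable} and Fubini's theorem we may assume that the solvable points are dense in $N$.

Consider the span in $T_xN\oplus\R$ of the values of all pairs $(D^j\beta,D^j\delta)$, $j\ge1$. A point is solvable exactly when this span does not contain $(0,1)$. On a dense open set the span has locally constant dimension, and there it is a parallel subbundle. Hence every point of this set is solvable, and $\xi$ is parallel near it. Each such germ of $\xi$ extends to a parallel field on $N$.

Let $\mathcal U$ be spanned by $\delta$ and the functions $(\beta,w)$, where $w$ is a parallel field on $N$. Take $O$ as in Lemma~\ref{ucp}. By the previous paragraph, $\delta-(\beta,\xi_0)$ is constant on $O$ for some parallel field $\xi_0$. By \eqref{sym} and \eqref{bochner}, $\Delta\beta=D_{\xi_0}\beta$ on $O$. So every $\phi\in\mathcal U$ satisfies $\Delta\phi=\xi_0\phi$ on $O$, and Lemma~\ref{ucp} shows that $O$ is dense.

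Thus $\xi_0$ solves \eqref{system} everywhere on $N$, and $\Delta\beta=D_{\xi_0}\beta$ on $N$. In particular $\beta$ is analytic, so $\mathcal B$ is a parallel subbundle of $TN$. The field $\xi$ is the projection of $\xi_0$ to $\mathcal B$, hence it is parallel. Finally $D_\xi\beta=D_{\xi_0}\beta$ by \eqref{sym}.
\end{proof}

\textbf{Step 5: $\beta$ is parallel along $L^\perp$.} For $\varepsilon>0$ put
$$f=\big(|\beta|-\varepsilon|\xi|^2\big)_+^{n/2},\qquad W=\grad f-f\xi.$$
These have weights $n$ and $n+1$. They are bounded, because $n\ge3$ and $\varepsilon|\xi|^2<|\beta|$ wherever $f\ne0$. By \eqref{sym}, $\grad|\beta|^2=2D_\beta\beta$. So $W$ takes values in $\mathcal B$.

On almost every plaque $|\xi|$ is constant. There $f=\Phi(\beta)$ for a radial convex $C^1$ function $\Phi$, whose Hessian is positive definite where $\Phi>0$. Put
$$k=1_{\{f>0\}}\sum\Hess\Phi(D_{e_i}\beta,D_{e_i}\beta)\ge0.$$
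Mollifying $\Phi$ and using Lemma~\ref{drift} and Fatou's lemma, we get $(\Delta-D_\xi)f\ge k$ in the sense of distributions on $N$. By \eqref{div} this means that $\Div W\ge k-(\sigma,W)$. Lemmas~\ref{stokes} and~\ref{coboundary} give $\int k\le0$.

So $D\beta=0$ along $\mathcal F$ almost everywhere on $\{f>0\}$. Let $\varepsilon\to0$. By continuity, $\beta$ is parallel along $L^\perp$ on all of $M$.

\textbf{Step 6: the contradiction.} Now $\vartheta=D_q\beta$ is a smooth section of $S_\alpha$ of weight $3$, and
$$D_X\vartheta=R^S(X,q)\beta,\qquad X\in L^\perp.$$
In particular $\vartheta$ is parallel along $L$. By \eqref{kahler}, $\sum(JD_{e_i}\vartheta,e_i)=\frac12|\beta|^2$. So $D\vartheta$ is nowhere zero on $U$.

For $Z\in S_\alpha$, the second Bianchi identity expresses
$$(\Delta\vartheta,Z)=\sum((\nabla_{e_i}R)(e_i,q)\beta,Z)$$
through $(\nabla_\beta Q)(Z,q)$ and $(\nabla_ZQ)(\beta,q)$. Both vanish by \eqref{Q} and Step 5. Thus $\Delta\vartheta=0$.

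Put $f=(|\vartheta|^2+|\beta|^3)^{n/6}$ on $U$, and $f=0$ elsewhere. The norm $|\beta|$ is constant along $\mathcal F$. Since $n\ge3$, the gradient of $f$ is bounded, and on $U$ the function $f$ has positive definite Hessian in $\vartheta$. Hence $\Delta f>0$ on $U$, and $\Delta f=0$ elsewhere. This contradicts Lemma~\ref{laplace}.\hfill\qedsymbol

\section{Realization on compact manifolds}\label{real}

In this section we prove Theorem~\ref{yes}. Let $(N,h)$ be a Riemannian manifold with a 1-form $A$, and let $H$ and $\nu$ be functions of $(v,x)\in\R\times N$. As in \cite{Dik}, consider the Weyl connection given by
\begin{equation}\label{walker}
g=2\,du\,(dv+A)+h+H\,du^2,\qquad \omega=\nu\,du.
\end{equation}
Put $\kappa=\frac12\partial_vH$, and define $B$ by $h(BX,Z)=\frac12dA(X,Z)$. Let $e$ be an orthonormal coframe of $N$, with Levi-Civita form $\theta^N$. In the coframe $(dv+A+\frac12H\,du,\ e,\ du)$ the connection form is
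\begin{equation}\label{form}
\Big(\kappa\,du,\ \ \nu\,du,\ \ \theta^N+B\,du,\ \ -(\nu+B)e+\big(\tfrac12\grad_hH-\kappa A^\sharp\big)du\Big).
\end{equation}
Indeed, this form has conformal part $\nu\,du$, and substitution into the first structure equation shows that it is torsion-free.

Suppose that we add a function $CH_0(x)$ to $H$, where $C$ is a constant. By \eqref{form}, the connection along the hypersurfaces $u=\mathrm{const}$ does not change, and neither does $R(\partial_v,\partial_u)$. For $X\in TN$, the operator $R(X,\partial_u)$ changes by the translation
\begin{equation}\label{hess}
\tfrac C2\,\Hess H_0\,(X).
\end{equation}

Below, $z^i=(z^i_1,z^i_2)$ denotes a basis of $\z$; it has at most two elements.

\medskip
\textbf{The algebras $\g(\z,\chi,\h)$ with $\chi\ne0$.} We first find $P\in\mathcal P(\h)$ whose image generates $\h$, together with a unit vector $w$ such that $P(w)=0$ and $\h w\ne0$.

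Since $\chi\ne0$, some irreducible ideal $\h_1\subset\so(n_1)$ of $\h$ has a non-zero center. So it is the isotropy algebra of a symmetric space, with curvature tensor $R_1$. For a unit vector $w\in\R^{n_1}$ put $P_1=R_1(\cdot,w)\in\mathcal P(\h_1)$. The image of $P_1$ is the orthogonal complement of the stabilizer of $w$ in $\h_1$, so it generates an ideal. The complementary ideal fixes $w$, and is therefore zero by irreducibility. Thus the image of $P_1$ generates $\h_1$. Take $P=P_1\oplus P_2$, where the image of $P_2$ generates the remaining ideals.

Let $N=\R^n$ be Euclidean, and write $x=x'+tw$ with $x'\perp w$. The 2-form $2(P(x)\,\cdot,\cdot)$ is closed by the cyclic identity, and its coefficients are linear in $x'$. So it has a primitive $A$ whose coefficients are homogeneous quadratic polynomials in $x'$ alone. Then $B=P(x')$.

We work on the domain $\mathcal X=\{(v,x')\ne0\}\subset\R^{n+2}$. On it define the analytic functions
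$$r=(v^2+|x'|^6)^{1/6},\qquad \psi_1=r^4,\qquad \psi_2=vr,$$
and put
$$H=2v\,\chi_1(B)+C|x'|^4+\sum z^i_1\psi_i,\qquad \nu=\chi_2(B)+\tfrac12\sum z^i_2\,\partial_v\psi_i.$$

The data \eqref{walker} are invariant under translations in $(t,u)$. The map
$$\Pi(v,x',t,u)=(\lambda^3v,\ \lambda x',\ \lambda t,\ \lambda^{-1}u)$$
multiplies $r$ and $\nu$ by $\lambda$, the form $A$ by $\lambda^3$, and $H$ by $\lambda^4$. So $\Pi^*g=\lambda^2g$ and $\Pi^*\omega=\omega$, and $\Pi$ preserves the connection.

Choose a lattice $\mathbb Z^2$ in the $(t,u)$-plane on which $\mathrm{diag}(\lambda,\lambda^{-1})$ acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Weighted polar coordinates identify $\mathcal X/\mathbb Z^2$ with $S^{n-1}\times\R_{>0}\times T^2$. Here $\Pi$ acts trivially on $S^{n-1}$ and multiplies $r\in\R_{>0}$ by $\lambda$. Hence the connection descends to the compact manifold
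$$\mathcal X/(\mathbb Z^2\rtimes\langle\Pi\rangle)=S^{n-1}\times T^3_\lambda.$$

It remains to compute the holonomy algebra on $\mathcal X$. The graded part of \eqref{form} is $\Phi\,du$, where
$$\Phi=\Big(\chi(B)+\tfrac12\sum z^i\,\partial_v\psi_i,\ B\Big).$$
Thus $\hol\subset\g(\z,\chi,\h)$. Parallel transport inside the connected hypersurface $u=0$ is by translations that do not depend on $C$. We transport all curvature operators inside this hypersurface to a point $y_0$ with $x'=0$.

The graded part of $R(\partial_v,\partial_u)$ is $\partial_v\Phi$. Its values span $\z$, because $\partial_v^2\psi_1$ and $\partial_v^2\psi_2$ are linearly independent. For $X\in\R^n$, the graded part of $R(X,\partial_u)$ equals $(\chi(P(X)),P(X))$ modulo $\z$. So the graded parts of $\hol$ exhaust those of $\g(\z,\chi,\h)$.

Let $T\subset\R^n$ be the space of translations in $\hol$; it is $\h$-invariant. Fix a point $y_1$ with $u=0$ and $x'\ne0$. The difference of the operators $R(X,\partial_u)$ coming from $y_1$ and from $y_0$ has graded part in $\z$. We cancel this part by a combination of operators $R(\partial_v,\partial_u)$, which do not depend on $C$. By \eqref{hess},
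$$\tfrac C2\,\big(\Hess|x'|^4\big)_{y_1}X+EX\in T\qquad\text{for all }X\in\R^n,$$
where the linear map $E$ does not depend on $C$.

This Hessian is positive definite on $w^\perp$. So for large $C$ the space $T$ contains a hyperplane arbitrarily close to $w^\perp$. If $T\ne\R^n$, then $T^\perp$ is an $\h$-invariant line close to $\R w$. Such a line is annihilated by $\h$, whereas $\h w\ne0$. Hence $T=\R^n$ for large $C$, and $\hol=\g(\z,\chi,\h)$.

For type 3 we have $\omega=0$, and the metric is polynomial on $\R^{n+2}$. Take its product with a Euclidean space $\R^l$ with coordinate $y$. Let $\Pi$ multiply $y$ by $\lambda$, and remove the set $(v,x',y)=0$. The quotient $S^{n+l-1}\times T^3_\lambda$ realizes type 3 with a trivial summand $\R^l$.

\medskip
\textbf{The algebras $\g(\z,0,\h)$.} Let $N$ be compact and analytic with holonomy algebra $\h$. Let $H_0$ be an analytic function on $N$ whose Hessian is non-degenerate at some point. On $N\times T^2$ use \eqref{walker} with
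$$A=0,\qquad \psi_1=\sin v,\qquad\psi_2=\cos v,\qquad H=CH_0+\sum z^i_1\psi_i,\qquad \nu=\tfrac12\sum z_2^i\,\partial_v\psi_i.$$
By \eqref{form}, $\hol\subset\g(\z,0,\h)$, and $\hol$ projects onto $\h$. The graded parts of the operators $R(\partial_v,\partial_u)$ span $\z$. The operators $R(X,\partial_u)$ are translations, and by \eqref{hess} they span $\R^n$ for large $C$. So $\hol=\g(\z,0,\h)$. For types 1 and 2 this is a Levi-Civita connection.

\medskip
\textbf{The algebras $\so(1,n+1)$ and $\co(1,n+1)$, $n\ge1$.} On a flat Lorentzian torus choose an analytic form $\omega$ with $\omega=0$ and $\nabla^g\omega=g+\varepsilon\Omega$ at one point, where $\Omega\ne0$ is skew. At this point
$$R(X,Y)=K_{\nabla^g_X\omega}(Y)-K_{\nabla^g_Y\omega}(X).$$
For $\varepsilon=0$ this equals $2X\wedge Y$, and $\omega$ can be chosen exact. This realizes $\so(1,n+1)$ by a metric. For small $\varepsilon\ne0$ the connection is not closed, and $\hol$ still projects onto the perfect algebra $\so(1,n+1)$. Hence $\hol=\co(1,n+1)$.

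Now take products of the Levi-Civita examples, or of a timelike circle, with compact Riemannian manifolds. They realize all sums $\g_0\oplus\h'$ in which $\g_0$ is $\so(V_0)$ or has type 1 or 2.

\medskip
\textbf{The algebras (b) and (c) of Theorem~\ref{weyl}.} We use the conformal products of \cite{BM}. Let $(M_1,g_1)$ be a compact Lorentzian manifold with a circle-valued function $y_1$. Let $(M_2,g_2)$ be a flat torus of dimension $\dim V'$, with an angular coordinate $y_2$. Put $\phi=\sin y_1\sin y_2$.

Define $\nabla$ on $M_1\times M_2$ as follows. Along $M_1$ it is the Levi-Civita connection of $e^{-2\phi}g_1$ on $TM_1$, and the trivial connection on $TM_2$. Along $M_2$ it is the Levi-Civita connection of $e^{2\phi}g_2$ on $TM_2$, and the trivial connection on $TM_1$. This is a Weyl connection for $g_1+e^{2\phi}g_2$, and it preserves both factors.

Put $a=\grad y_1$ and $b=\grad y_2$. At a point with $y_1=y_2=0$ we have, for $X\in TM_1$ and $Z\in TM_2$,
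\begin{equation}\label{mixed}
R(X,Z)=(b,Z)\,a\wedge X+(a,X)\,b\wedge Z+(a,X)(b,Z)\id.
\end{equation}

For (b), let $M_1$ be a flat torus and $y_1$ an angular coordinate with $(a,a)\ne0$. Then the operators \eqref{mixed} generate $\R\id\oplus\so(V_0)\oplus\so(V')$.

For (c), let $N$ be compact and analytic with holonomy algebra $\h$. Take $M_1=N\times T^2$, $g_1=2\,du\,dv+h+H\,du^2$ and $y_1=u$, so that $a=p$. Put $H=0$ if $\z=\R(0,1)$, and $H=\sin v$ if $\z=\R^2$. By \eqref{form}, $\hol$ lies in the required algebra and projects onto $\h$. The operators \eqref{mixed} generate the ideal spanned by the translations, the element $(0,1,0,0)$ and $\so(V')$. If $H=\sin v$, then $R(\partial_v,\partial_u)$ supplies the element $(1,0,0,0)$ modulo this ideal. So $\hol$ is the required algebra.

This completes the proof of Theorem~\ref{yes}, and with it the proof of Theorem~\ref{classification}.\hfill\qedsymbol

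\end{document}
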